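\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\shP}{\#\cls{P}}
\DeclareMathOperator{\per}{per}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Computational hardness of factorized scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is hard to simulate classically the scattering of $n$
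distinguishable particles on a line with delta interaction. This is the
integrable model of McGuire and Yang, whose $S$-matrix is a product of two-body
factors and depends only on the $n$ velocities. Approximating its transition
probabilities within any polynomial factor is $\shP$-hard, both for integer
velocities between $0$ and $n^3$ and for rational velocities in a fixed interval.
Hence the outcome cannot be sampled in polynomial time with such a multiplicative
error unless the polynomial hierarchy collapses. We also show that, with
postselection on the final outcome, the model decides exactly the class
$\cls{PP}=\cls{PostBQP}$.

Aaronson, Bouland, Kuperberg, and Mehraban obtained hardness of sampling after
adding to the model special input states and destructive measurements between
collisions. Our results need neither.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

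\section{Introduction}

A quantum many-body system can be called solvable for two different reasons.
There may be explicit formulas for its wave functions, or there may be a fast
classical algorithm which predicts the results of experiments on it. For free
fermions the first property leads to the second, because the formulas are
determinants \cite{Valiant2002}, \cite{TD2002}. For free bosons the formulas are
permanents, and an efficient exact simulation of linear optics would collapse the
polynomial hierarchy \cite{AA}.

In linear optics the hard instance is written into an interferometer, which the
experimenter builds at will. Interacting systems solvable by the Bethe ansatz
offer no such freedom. The basic example is the Hamiltonian
\begin{equation}\label{eq:H}
H=-\sum_{j=1}^n\frac{\partial^2}{\partial x_j^2}
+2c\sum_{j<k}\delta(x_j-x_k),\qquad c>0,
\end{equation}
for $n$ distinguishable particles, solved by McGuire \cite{McGuire} and Yang
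\cite{Yang}. Scattering preserves the set of momenta and only redistributes them
among the particles. The $S$-matrix factorizes into two-body collisions, and by
the Yang--Baxter equation it does not depend on the order in which the collisions
happen. A unitary matrix of size $n!$ is thus fixed by $n$ numbers.

Aaronson, Bouland, Kuperberg, and Mehraban \cite{ABKM} turned this experiment into
a model of computation, the Yang--Baxter ball permuting model, with associated
class $\cls{RQBall}$. Their aim was to compare integrability with classical
simulability. They gave evidence that the model is weak: its amplitudes can be
approximated additively with one clean qubit, and the small number of parameters
seems to leave little room for a program. In the other direction, they proved
that sampling is classically hard if one is also given special input states and
\emph{destructive intermediate measurements}.

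These measurements change the model. A measured particle is removed, and so
misses the collisions that lay ahead of it. For this reason the measurements
cannot simply be deferred to the end, and the resulting process is not the
$S$-matrix of \eqref{eq:H}. Whether the scattering process itself is hard to
simulate was not determined in \cite{ABKM}, and to our knowledge the question has
stayed open. We settle it here, for the same multiplicative notion of simulation.

\subsection{Main results for the delta interaction $S$-matrix}

Let $v=(v_1>\dots>v_n)$ be the incoming momenta in units of $c$. Following
\cite{ABKM}, we call them velocities. Initially the particle with label $j$ has
velocity $v_j$ and is the $j$-th from the left. After all $\binom n2$ collisions
one measures the label $\pi(j)$ of the particle leaving with velocity $v_j$, for
every $j$. This gives a random permutation $\pi\in S_n$, whose law we denote by
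$p_v$. A formula for it is \eqref{eq:p} below. We prove the following.

\begin{enumerate}[\bf 1.]
\item {\bf (Transition probabilities)} For every fixed $k$, it is $\shP$-hard to
approximate $p_v(\pi)$ within a factor $n^k$. This holds when the velocities are
restricted to be integers in $[0,n^3]$, and also when they are restricted to be
rational numbers in $[0,6]$ (Theorem \ref{thm:hard}).

\item {\bf (Sampling)} In either of these regimes, no polynomial time randomized
algorithm samples from $p_v$ with multiplicative error $n^k$, unless the
polynomial hierarchy collapses to its third level (Corollary \ref{cor:sampling}).

\item {\bf (Postselection)} With rational velocities written in binary, and with
postselection on the final permutation only, the model decides exactly the
languages in $\cls{PP}$ (Theorem \ref{thm:post}).
\end{enumerate}

The small number of parameters is not an obstacle, because we write the wiring of
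a circuit into the \emph{outcome} $\pi$. We group the velocities into widely
separated pairs, one for each gate. Particles from different pairs almost always
pass through each other. We choose an outcome that requires a certain number of
them to be reflected, and show that there is just one way to reach it with the
least number of reflections. These reflections carry labels from gate to gate.
As a result, any circuit of partial swaps is the leading coefficient of a
scattering amplitude (Theorem \ref{thm:embed}). Together with a gadget for Ising
interactions, this proves the third result.

The velocities used there are exponentially large. To bring them down we use that
amplitudes are, up to normalization, polynomials in the velocities. Interpolation
needs exact values, while we are given crude approximations. We bridge the gap by
appending slow particles which apply prescribed linear maps, with no error, to a
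pair of amplitudes (Proposition \ref{prop:moves}). Crude estimates for the longer
processes then determine the ratio of these two amplitudes exactly.

\subsection{Earlier work and methods}

The closest earlier result is the theorem of \cite{ABKM} described above. On the
side of algorithms, Alagic, Bapat, and Jordan \cite{ABJ} simulate classically
circuits made of certain constant solutions of the Yang--Baxter equation.

Several general techniques below are borrowed. The route from postselection, or
from approximate counting, to hardness of sampling is due to \cite{TD2004},
\cite{BJS}, \cite{AA}. Finding an exact value from multiplicative estimates by
searching for a zero was done in \cite{AA} for the permanent; see also \cite{GJ}.
Amplification by non-unitary gates appears in \cite{Aaronson}, \cite{Kuperberg}.
Interpolation in counting reductions goes back to \cite{ValiantEnum}. Our
contribution is to realize the required operations inside a single factorized
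$S$-matrix.

\subsection{Further directions and connections}

Like the theorem of \cite{ABKM}, our results concern multiplicative error. We do
not prove hardness of sampling with small error in total variation, and we do not
decide whether the class $\cls{RQBall}$ without postselection equals $\cls{BQP}$.
Our constructions use that all $n$ labels are distinct, so they do not cover a
gas with a fixed number of species.

Up to normalization, the amplitudes studied here are the coefficients of the
Yang--Baxter element of the longest permutation \cite{LLT}. Sums of the same kind
give the fixed point restrictions of stable bases for cotangent bundles of flag
varieties \cite{Su}. We make no use of this geometry.

\subsection{Outline}

In \S\ref{sec:def} we define the amplitudes and list the facts quoted from
complexity theory. In \S\ref{sec:embed} we embed circuits into scattering.
Postselection is treated in \S\ref{sec:post}. In \S\ref{sec:ports} we construct
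the exact operations on pairs of amplitudes, and in \S\ref{sec:hard} we prove the
two hardness results.

\section{Definition of amplitudes}\label{sec:def}

\subsection{Lines and labels}

Think of each velocity $v_j$ as a straight \emph{line} in space-time, called line
$j$. Between collisions each line carries one \emph{label} from $\{1,\dots,n\}$.
The state space $\C S_n$ has an orthonormal basis $\ket\pi$, where $\pi(j)$ is
the label on line $j$. The initial state is $\ket{\mathrm{id}}$. Let $P_{jk}$
exchange the labels on lines $j$ and $k$, and put
\begin{equation}\label{eq:R}
\ka:=-i,\qquad Q_{jk}:=\ka P_{jk},\qquad
R_{jk}:=(v_j-v_k)+Q_{jk}\quad(j<k).
\end{equation}
Note that $\ka^2=-1$ and $Q_{jk}^2=-1$. Up to a phase, the collision of lines
$j<k$ acts by the unitary operator $R_{jk}/\sqrt{1+z^2}$, where $z=v_j-v_k$. The
first term in $R_{jk}$ is transmission and the second is reflection. When labels
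are listed by position and not by line, this is the gate
$\cos\theta+i\sin\theta\cdot\mathrm{SWAP}$ with $\tan\theta=z$ used in
\cite{ABKM}.

Call a time ordering of the $\binom n2$ collisions \emph{admissible} if every
line meets the other lines in increasing order of their indices. For example, the
trajectories $x_j(\tau)=v_j\tau+v_j^2/2$ meet at the times $-(v_j+v_k)/2$, so
they collide in an admissible order. Two admissible orders agree on every two
collisions that share a line, and collisions on disjoint pairs of lines commute.
So the product $Z(v)$ of all the $R_{jk}$, applied in an admissible order, is well
defined. By the Yang--Baxter equation other initial positions give the same
product, but we will only need admissible orders. Set
\begin{equation}\label{eq:p}
Z_\pi(v):=\langle\pi|Z(v)\ket{\mathrm{id}},\qquad
N(v):=\prod_{j<k}\bigl(1+(v_j-v_k)^2\bigr),\qquad
p_v(\pi):=\frac{|Z_\pi(v)|^2}{N(v)}.
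\end{equation}
These quantities do not change when a constant is added to all velocities. We
call $v_1-v_n$ the \emph{spread} of $v$.

\subsection{Expansion over configurations}

A \emph{configuration} is a set $T$ of collisions, called its \emph{swaps}. Its
\emph{outcome} is the permutation obtained by exchanging labels at the collisions
in $T$ and at no others. Expanding the product gives
\begin{equation}\label{eq:expand}
Z_\pi(v)=\sum_{T\text{ with outcome }\pi}\ka^{|T|}
\prod_{j<k,\ (j,k)\notin T}(v_j-v_k).
\end{equation}
In this sum $|T|$ has the parity of $\pi$. Therefore
\begin{equation}\label{eq:parity}
Z_\pi\in\Z[v]\ \text{ for even }\pi,\qquad
Z_\pi\in\ka\,\Z[v]\ \text{ for odd }\pi,
\end{equation}
and these polynomials have degree at most $\binom n2$.

\subsection{Facts from complexity theory}\label{sub:facts}

Hardness is always meant under polynomial time Turing reductions. The class
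$\cls{GapP}$ consists of differences of two $\shP$ functions.

Let $H=(V,E)$ be a multigraph with edge weights $\la_e$. For $F\subseteq E$ let
$\partial F$ be the set of vertices of odd degree in $F$. For $S\subseteq V$ put
\begin{equation}\label{eq:J}
J_H(S):=\sum_{F\subseteq E,\ \partial F=S}\ \prod_{e\in F}\la_e .
\end{equation}
These are the sums in the high temperature expansion of the Ising model. They
vanish when $|S|$ is odd. We use the following known results.

\begin{enumerate}[(F1)]
\item Evaluating the Tutte polynomial of a multigraph at $(2,3)$ is $\shP$-hard
\cite{JVW}. This value equals $2^{|E|}J_H(\varnothing)$ with all $\la_e=1/2$.
A loop multiplies it by $3$, so we may assume that there are no loops.

\item $\cls{GapP}$ contains the polynomial time computable integer functions, and
is closed under subtraction, uniform sums of exponentially many terms, and
uniform products of polynomially many factors. A language $L$ is in $\cls{PP}$ if
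and only if $L=\{x: f(x)>0\}$ for some $f\in\cls{GapP}$ \cite{FFK}.

\item For each $g\in\cls{GapP}$ one can compute from $x$, in polynomial time, a
rational square matrix $M$ with $\per M=g(x)$. Indeed, by the Cook--Levin
construction $g(x)$ is the sum of an explicit arithmetic formula over a Boolean
cube, and Valiant's completeness construction turns such a sum into a permanent
\cite{ValiantAlg}, \cite[Ch.~2]{Burgisser}.

\item The probability that a polynomial time randomized algorithm gives a
specified output can be approximated within a factor $2$, with exponentially
small failure probability, in randomized polynomial time with an $\cls{NP}$
oracle \cite{Stockmeyer}.

\item $\cls{PH}\subseteq\cls{P}^{\shP}$ \cite{Toda}, and
$\cls{BPP}^{\cls{NP}}\subseteq\Sigma_3^{p}$ by the relativized theorem of
\cite{Lautemann}.
\end{enumerate}

\section{Circuits as leading coefficients}\label{sec:embed}

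\subsection{Partial swap circuits}

A \emph{circuit} has wires $1,\dots,m$, and wire $a$ initially carries label $a$.
It consists of gates $g=1,\dots,G$, applied in this order. Gate $g$ is the
operator $1+\la_gQ_{a_gb_g}$ on $\C S_m$, where $a_g\ne b_g$ are any two wires
and $\la_g\in\Q\setminus\{0\}$. We assume that every wire takes part in some gate.
For $\tau\in S_m$, let $U_\tau$ be the coefficient of $\ket\tau$ in the final
state. There is no Yang--Baxter constraint on such a circuit.

To a circuit we attach a scattering process with $n=2G$ lines. The lines $2g-1$
and $2g$ form \emph{cluster} $g$, and their velocities are
\begin{equation}\label{eq:vt}
v_{2g-1}(t):=-gt+w_g,\qquad v_{2g}(t):=-gt,\qquad
w_g:=\begin{cases}1/\la_g,&\la_g>0;\\ -\la_g,&\la_g<0.\end{cases}
\end{equation}
They are strictly decreasing when $t>\max_g w_g$.

At gate $g$, the wires $a_g$ and $b_g$ have \emph{entry lines} $2g-1$ and $2g$,
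respectively. Their \emph{exit lines} are the same as their entry lines if
$\la_g>0$, and are interchanged if $\la_g<0$. With this convention the collision
inside cluster $g$ is a multiple of gate $g$:
\begin{equation}\label{eq:gate}
w_g+Q=w_g(1+\la_gQ)\quad(\la_g>0),\qquad
P(w_g+Q)=\ka(1+\la_gQ)\quad(\la_g<0).
\end{equation}

Suppose that $g<h$ are consecutive gates on a wire. Let $\alpha$ be the exit line
of this wire at $g$, and $\beta$ its entry line at $h$. We call the pair
$(\alpha,\beta)$ a \emph{link}. There are $\ell=2G-m$ links. Let $\mathrm{in}(a)$
be the entry line of wire $a$ at its first gate, and $\mathrm{out}(a)$ its exit
line at its last gate. For $\tau\in S_m$ define $\hat\tau\in S_n$ by
\begin{equation}\label{eq:hat}
\hat\tau(\alpha):=\beta\ \text{ for each link }(\alpha,\beta),\qquad
\hat\tau(\mathrm{out}(a)):=\mathrm{in}(\tau(a))\ \text{ for each wire }a.
\end{equation}
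This is a permutation, since each line is used exactly once as an entry line and
exactly once as an exit line.

\subsection{The embedding theorem}

Call a collision \emph{outer} if its lines lie in different clusters, and
\emph{inner} otherwise. There are $2G(G-1)$ outer collisions, and the links are
among them. Put $D:=2G(G-1)-\ell$.

\begin{theorem}\label{thm:embed}
For every $\tau\in S_m$, the polynomial $t\mapsto Z_{\hat\tau}(v(t))$ has degree
at most $D$, and its coefficient of $t^D$ equals $K\,U_\tau$. Here
\[
K=\ka^{\ell+\#\{g:\,\la_g<0\}}\prod_{g:\,\la_g>0}w_g\ \prod(h-g)\ne0,
\]
where the last product runs over the outer collisions that are not links, and
$g<h$ are the clusters of the two lines. In particular, $K$ does not depend
on~$\tau$.
\end{theorem}

The theorem rests on the following combinatorial statement.

\begin{lemma}\label{lem:min}
A configuration with outcome $\hat\tau$ has at least $\ell$ outer swaps. If it
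has exactly $\ell$, then its outer swaps are the links.
\end{lemma}

\begin{proof}
The proof has three steps.

\smallskip\noindent\textbf{I. Ordering by blocks.}
For $g\le h$, let block $(g,h)$ consist of the collisions between a line of
cluster $g$ and a line of cluster $h$. Order the blocks lexicographically, and
order the collisions in each block lexicographically. Cluster $g$ then goes
through the blocks
\[
(1,g),\ \dots,\ (g-1,g),\ (g,g),\ (g,g+1),\ \dots,\ (g,G)
\]
in this order, and the resulting order of collisions is admissible.

Follow one label through the configuration. Let $\gamma_0$ be its initial
cluster, and let $\gamma_1,\dots,\gamma_r$ be its clusters after each of the
outer swaps in which it takes part. The label enters cluster $\gamma_{j+1}$ in
the block shared with $\gamma_j$. It leaves in the block shared with
$\gamma_{j+2}$, which cannot come earlier. Hence
\begin{equation}\label{eq:mono}
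\gamma_{j+2}\ge\gamma_j,\qquad 0\le j\le r-2 .
\end{equation}

\smallskip\noindent\textbf{II. Counting descents.}
Say that a label \emph{descends} when it moves to a cluster of smaller index. At
each outer swap exactly one label descends. Let $(\alpha,\beta)$ be a link from
cluster $g$ to cluster $h>g$. By \eqref{eq:hat}, label $\beta$ starts in cluster
$h$ and ends in cluster $g$, so it descends at least once. Different links give
different labels $\beta$. This proves the first claim.

Suppose now that there are exactly $\ell$ outer swaps. Then each of these $\ell$
labels descends exactly once, and these descents account for all outer swaps.

\smallskip\noindent\textbf{III. Locating the descents.}
For the label $\beta$ we have $\gamma_r<\gamma_0$, so $r$ is odd by
\eqref{eq:mono}. Using \eqref{eq:mono} again,
\[
\gamma_1\le\gamma_r<\gamma_0\le\gamma_{r-1}.
\]
Thus both the first and the last outer swap of this label are descents. It
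follows that $r=1$, and the only outer swap of the label lies in block $(g,h)$.

This block comes before $(h,h)$, so the label is still on line $\beta$ when the
swap occurs. The block comes after $(g,g)$, so the label stays to the end on the
line where it lands. That line must be $\alpha$. So the swap is the link
$(\alpha,\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
Consider a term of \eqref{eq:expand}. An outer collision between clusters $g<h$
which is not a swap contributes $(h-g)t+\mathrm{const}$. All other factors are
independent of $t$. By Lemma \ref{lem:min} the degree is at most $D$, and only
configurations whose outer swaps are exactly the links contribute to $t^D$.

Take any configuration whose outer swaps are the links, with arbitrary inner
swaps. Each line has at most one swap before its inner collision and at most one
after it. For a link $(\alpha,\beta)$, line $\beta$ therefore reaches this
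collision with its own label and hands it to line $\alpha$, where it stays. In
return, the label which left the earlier gate on line $\alpha$ is delivered to
the later gate on line $\beta$.

So the first condition in \eqref{eq:hat} holds automatically, and the labels
$\mathrm{in}(a)$ move exactly as the labels $a$ do in the circuit. By
\eqref{eq:gate}, the sum over the inner swaps for which the second condition
holds is $U_\tau$ times the product of the scalars in \eqref{eq:gate}. The links
contribute $\ka^\ell$, and the remaining outer collisions contribute
$\prod(h-g)$.
\end{proof}

\begin{remark}
In \cite{ABKM} an auxiliary particle is destroyed once it has done its work. Here
it stays in the system and takes part in all its remaining collisions. Lemma
\ref{lem:min} shows that to leading order it is transmitted at each of them.
\end{remark}

\subsection{Ising sums as circuit amplitudes}

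It remains to find hard circuits that start from the identity permutation. By a
\emph{site} $u$ we mean a pair of wires $u',u''$. Different sites use disjoint
wires. Write $X_u:=P_{u'u''}$ and $Q_u:=\ka X_u$. The $X_u$ are commuting
involutions.

\begin{lemma}\label{lem:four}
Let $e\ne u$ be sites and $\mu\in\Q\setminus\{0\}$. Apply to a basis state the
four gates
\[
1+\mu Q_{e'u'},\qquad 1+Q_{e''u''},\qquad 1+Q_{e''u'},\qquad 1+Q_{e'u''},
\]
in this order. Keep the terms in which site $e$ ends with the same two labels as
it had at the start, in either order. The result is $1+\mu X_eX_u$ applied to the
basis state.
\end{lemma}

\begin{proof}
Let $a,b$ be the initial labels on $e',e''$. In a term of the expansion, write
(1), (2), (3), (4) for the statements that the respective gates swap. Consider a
term that is kept.

If (1) holds, then $a$ moves to $u'$ and only the third gate can retrieve it, so
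(3) holds. If (3) holds, the label then on $e''$ moves to $u'$ for good. That
label cannot be $b$, so (2) holds. If (2) holds, then $b$ moves to $u''$, so (4)
holds. If (4) holds, the label then on $e'$ moves to $u''$ for good. That label
cannot be $a$, so (1) holds.

Thus either no gate swaps or all four do. In the latter case the labels on
$(e',e'',u',u'')$ change as follows:
\[
(a,b,x,y)\to(x,b,a,y)\to(x,y,a,b)\to(x,a,y,b)\to(b,a,y,x).
\]
This is $X_eX_u$, and its weight is $\mu\ka^4=\mu$.
\end{proof}

Let $H=(V,E)$ be a loopless multigraph with nonzero rational weights $\la_e$.
Define a circuit $\mathcal C_H$ with one site for each vertex and one for each
edge. First apply $1+Q_u$ and $1-Q_u$ for each vertex $u$. Their product is $2$,
and they only serve to put every wire into some gate. Then, for each edge
$e=\{u_1,u_2\}$ in turn, apply the gates of Lemma \ref{lem:four} to $(e,u_1)$
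with $\mu=\la_e$, and next to $(e,u_2)$ with $\mu=1$. For $S\subseteq V$ put
$\ket{\tau_S}:=\prod_{u\in S}X_u\ket{\mathrm{id}}$.

\begin{proposition}\label{prop:ising}
For the circuit $\mathcal C_H$ we have $U_{\tau_S}=2^{|V|}J_H(S)$.
\end{proposition}

\begin{proof}
In $\tau_S$, each edge site $e$ carries its initial labels in their initial
order. Only the eight gates of the edge $e$ touch this site. The last four of
them do not touch $u_1$, so a label of $e$ left on $u_1$ by the first four could
not return. Hence Lemma \ref{lem:four} applies to both groups of four gates, and
gives $(1+X_eX_{u_2})(1+\la_eX_eX_{u_1})$. The terms that restore the order on
$e$ are $1+\la_eX_{u_1}X_{u_2}$. Multiplying over all edges and using $X_u^2=1$,
we obtain \eqref{eq:J}.
\end{proof}

\section{Universality under postselection}\label{sec:post}

\begin{definition}
A language $L$ is in $\cls{PostRQBall}$ if a polynomial time algorithm maps each
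input $x$ to rational velocities $v_1>\dots>v_n$ and to Boolean circuits
recognizing sets $\mathcal A\subseteq\mathcal P\subseteq S_n$, with the following
properties. We have $p_v(\mathcal P)>0$, and the ratio
$p_v(\mathcal A)/p_v(\mathcal P)$ is at least $2/3$ for $x\in L$ and at most
$1/3$ for $x\notin L$.
\end{definition}

Recall that $\cls{PP}=\cls{PostBQP}$ \cite{Aaronson}.

\begin{theorem}\label{thm:post}
$\cls{PostRQBall}=\cls{PP}$. Moreover, one can always take $\mathcal P$ to
consist of two permutations.
\end{theorem}

\begin{proof}
Let $L\in\cls{PostRQBall}$, and let $d$ be a common denominator of the
velocities. By \eqref{eq:expand}, \eqref{eq:parity}, and (F2), the integer
$d^{\,n(n-1)}|Z_\pi(v)|^2$ is a $\cls{GapP}$ function of $(x,\pi)$. Its sum over
$\mathcal A$ minus its sum over $\mathcal P\setminus\mathcal A$ is then in
$\cls{GapP}$, and is positive exactly when $x\in L$. So $L\in\cls{PP}$.

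Conversely, let $L=\{x:f(x)>0\}$ with $f\in\cls{GapP}$. Replacing $f$ by $2f-1$,
we may assume that $1\le|f(x)|\le2^q$, where $q$ is polynomial in $|x|$. As in
\cite{BRS}, we turn the sign of $f$ into a gap in magnitude. Put
\[
g_1:=\prod_{j=0}^q(2^j+f),\qquad g_0:=\prod_{j=0}^q(2^j-f).
\]
Both functions are in $\cls{GapP}$. If $f>0$, then all ratios $|2^j-f|/(2^j+f)$
are at most $1$, and the one with $2^j\le f<2^{j+1}$ is at most $1/3$. So
$|g_1|\ge\max(1,3|g_0|)$ for $x\in L$. For $x\notin L$ the same holds with the
indices exchanged.

By (F3), compute rational matrices $M_b$ with $\per M_b=g_b(x)$ for $b=0,1$. Pad
them by identity blocks to a common size $s$. Let $H_b$ be the bipartite graph of
nonzero entries of $M_b$, on a set $V_b$ of $2s$ vertices. Give each edge the
weight $\varepsilon$ times the corresponding entry, and let $H$ be the disjoint
union of $H_0$ and $H_1$.

A set $F$ of edges of $H$ with $\partial F=V_b$ has at least $s$ elements, with
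equality exactly for the perfect matchings of $H_b$. Thus
$\varepsilon^{-s}J_H(V_b)$ is a polynomial in $\varepsilon$ with constant term
$g_b(x)$. The absolute values of its coefficients sum to at most
$\prod(1+|y|)$, the product being over the entries $y$ of both matrices. We can
therefore compute a rational $\varepsilon>0$ with polynomially many bits such
that
\[
|\varepsilon^{-s}J_H(V_b)-g_b(x)|\le1/20,\qquad b=0,1 .
\]

Apply Theorem \ref{thm:embed} to $\mathcal C_H$, and let
$\pi_b:=\hat\tau_{V_b}$. By Proposition \ref{prop:ising}, the coefficient of
$t^D$ in $Z_{\pi_b}(v(t))$ is $2^{|V|}KJ_H(V_b)$. By \eqref{eq:expand}, the
absolute values of all coefficients sum to at most $(1+G+\max_gw_g)^{n^2}$. Also,
$|K|$ is a positive rational number with polynomially many bits. So we can
compute an integer $t>\max_g w_g$ with polynomially many bits such that
\[
\left|\frac{Z_{\pi_b}(v(t))}{2^{|V|}K\varepsilon^st^D}-g_b(x)\right|
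\le\frac1{10},\qquad b=0,1 .
\]
Take $v=v(t)$, $\mathcal P=\{\pi_0,\pi_1\}$, and $\mathcal A=\{\pi_1\}$. If
$x\in L$, then $|g_1|-\frac1{10}>2(|g_0|+\frac1{10})$. Hence
$|Z_{\pi_1}|>2|Z_{\pi_0}|$, and the conditional probability of $\mathcal A$
exceeds $4/5$. In the same way it is below $1/5$ when $x\notin L$.
\end{proof}

\section{Exact operations on the two slowest lines}\label{sec:ports}

\subsection{Ports}

\begin{definition}
A \emph{port} is a tuple $(v,\sigma,a,b)$, where $v=(v_1>\dots>v_n)$ is rational,
$\sigma$ is a list of $n-2$ distinct labels, and $a,b$ are the other two labels.
It specifies two outcomes, $\sigma ab$ and $\sigma ba$, written in one-line
notation. Let $\omega=1$ if $\sigma ab$ is even, and $\omega=\ka$ otherwise. The
\emph{port vector} $\psi=(\psi_1,\psi_2)$ is defined by
\[
Z_{\sigma ab}(v)=\omega\psi_1,\qquad Z_{\sigma ba}(v)=\omega\ka\psi_2 .
\]
A \emph{direction} of the port is a nonzero $y\in\Q^2$ with $\psi\in\Q y$.
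\end{definition}

By \eqref{eq:parity}, $\psi$ is a pair of integer polynomials evaluated at $v$.
So it is a rational vector, and by \eqref{eq:expand} its bit size is polynomial
in that of $v$. If $\psi=0$, every nonzero $y$ is a direction. By \eqref{eq:p},
\begin{equation}\label{eq:portprob}
p_v(\sigma ab)=\psi_1^2/N(v),\qquad p_v(\sigma ba)=\psi_2^2/N(v).
\end{equation}

\subsection{Two moves}

Define the matrices
\[
A_w:=\begin{pmatrix}w&-1\\1&w\end{pmatrix},\qquad
B:=\begin{pmatrix}-3&-6\\1&7\end{pmatrix}.
\]

\begin{proposition}\label{prop:moves}
Let $(v,\sigma,a,b)$ be a port with $n$ lines and port vector $\psi$.
\begin{enumerate}[\rm(1)]
\item Let $w>0$ be rational. Add a line with $v_{n+1}=v_n-w$, append the label
$n+1$ to $\sigma$, and take $(b,a)$ as the last two labels. The new port vector
is
\[
\pm\prod_{j\le n-2}(v_j-v_{n+1})\cdot A_w\psi .
\]
\item Assume that $v_{n-1}-v_n=2$. Add two lines with $v_{n+1}=v_n-2$ and
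$v_{n+2}=v_n-4$, append the labels $n+2$ and $a$ to $\sigma$, and take $(b,n+1)$
as the last two labels. The new port vector is
\[
\pm\,8\prod_{j\le n-2}(v_j-v_{n+1})(v_j-v_{n+2})\cdot B\psi .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Perform the collisions among the old lines first, and then the others in
lexicographic order. This order is admissible.

No line $j\le n-2$ can swap with a new line. Indeed, the first line to do so
would end with a label larger than $n$, whereas $\sigma(j)\le n$. So these
collisions give exactly the products over $j$ in the statement. It also follows
that the lines $j\le n-2$ must already carry $\sigma$ after the old collisions.
We may thus ignore them, and start from the state
\[
\omega\bigl(\psi_1\ket{ab}+\ka\psi_2\ket{ba}\bigr)
\]
on the lines $n-1,n$. We will use the identity
\begin{equation}\label{eq:rot}
(w+Q)\bigl(\psi_1\ket{xy}+\ka\psi_2\ket{yx}\bigr)
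=(w\psi_1-\psi_2)\ket{xy}+\ka(\psi_1+w\psi_2)\ket{yx},
\end{equation}
which says that a collision with relative velocity $w$ acts by $A_w$. Overall
powers of $\ka$ can be dropped. Since port vectors are real, this affects the
result only by a sign.

\smallskip
(1) Line $n-1$ must end with label $n+1$, so the collision $(n-1,n+1)$ is a swap.
The lines $n,n+1$ are then in the state $\psi_1\ket{ba}+\ka\psi_2\ket{ab}$. Their
collision applies $A_w$ by \eqref{eq:rot}.

\smallskip
(2) Call the lines $n-1,\dots,n+2$ simply $1,2,3,4$, and write $z$ for the label
$n+1$. The remaining collisions are $(1,3)$, $(1,4)$, $(2,3)$, $(2,4)$, $(3,4)$.
Line $1$ must end with label $n+2$, so $(1,4)$ is a swap, and we drop its weight
$\ka$. Line $2$ must end with label $a$. The transmission weights at $(1,3)$,
$(2,3)$, $(2,4)$ are $4$, $2$, $4$. The table lists all the possibilities, with
$\times$ marking a swap.
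\[
\begin{array}{c|ccc|c|c}
\text{lines }1,2&(1,3)&(2,3)&(2,4)&\text{lines }3,4&\text{weight}\\\hline
ab&\cdot&\cdot&\times&zb&8\ka\\
ab&\cdot&\times&\times&bz&-4\\
ab&\times&\times&\cdot&bz&-4\\
ba&\cdot&\cdot&\cdot&zb&32\\
ba&\times&\cdot&\cdot&bz&8\ka
\end{array}
\]
Just before the last collision, the lines $3,4$ are therefore in the state
\[
8(-\psi_1-\psi_2)\ket{bz}+8\ka(\psi_1+4\psi_2)\ket{zb}.
\]
The last collision applies $A_2$, and
$A_2\left(\begin{smallmatrix}-1&-1\\1&4\end{smallmatrix}\right)=B$.
\end{proof}

Let $\hat A:=A_2/\sqrt5$ and $\hat B:=B/\sqrt{15}$. Both have determinant $\pm1$.
By a \emph{word} we mean a finite product of these two matrices.

\begin{lemma}\label{lem:steer}
There is an absolute constant $r$ such that for every $\phi\in\R^2$ some word $W$
of length at most $r$ satisfies $|W\phi|\le|\phi|/2$.
\end{lemma}

\begin{proof}
The first column of $\hat B$ has norm $\sqrt{2/3}<0.9$. So $|\hat B\phi|<0.9$ for
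$\phi$ in a nonempty open arc of the unit circle. The matrix $\hat A$ is the
rotation by the argument of $2+i$. This is an irrational multiple of $\pi$,
because $(2+i)^2/5=(3+4i)/5$ is not an algebraic integer. Hence the preimages of
the arc under finitely many nonnegative powers of $\hat A$ cover the circle. So
for every $\phi$, some word $\hat B\hat A^j$ of bounded length multiplies its norm
by at most $0.9$. Repeat this seven times.
\end{proof}

\subsection{Recovering a direction from crude estimates}

Fix an integer $k\ge0$. An \emph{estimation oracle} receives $v$ and $\pi$, with
$n$ lines, and returns a rational number of polynomial bit size between
$n^{-k}p_v(\pi)$ and $n^kp_v(\pi)$. Its answers may otherwise be arbitrary.

\begin{proposition}\label{prop:direction}
Given an estimation oracle, a direction of a port with $n_0$ lines can be
computed exactly in polynomial time, in each of the following two ways.
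\begin{enumerate}[\rm(1)]
\item If the last two velocities differ by $2$, then every query can be taken to
extend $v$ by an arithmetic progression with difference $-2$.
\item For any port, every query can be taken to extend $v$ by five rational
velocities which increase the spread by at most $5$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:portprob} and the invertibility of the moves, the oracle detects
whether $\psi=0$. Assume that $\psi\ne0$. Then the line $\R\psi$ is spanned by an
integer vector of norm at most $2^L$, for a known $L$ that is polynomial in the
input size. It is enough to find this line up to an angle $2^{-2L-5}$. Indeed,
after possibly exchanging the coordinates, this gives its slope with error less
than $2^{-2L-1}$. A rational number with denominator at most $2^L$ is recovered
from such an approximation by continued fractions.

\smallskip
(1) The move $A_2$ and the move $B$ both leave the last difference of velocities
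equal to $2$, so they can be composed in any order. The scalars in Proposition
\ref{prop:moves} are known up to sign. Thus, by \eqref{eq:portprob}, two queries
give an estimate of $|W\psi|^2$ for any word $W$.

Put $M:=2L+6$. Let $C$ be the least power of $2$ such that
\[
(n_0+2Mrs)^k\le C,\qquad\text{where } s:=1+\log_2C .
\]
Then $C$ is polynomially bounded, and the estimates are correct within a factor
$C$ for all words of length at most $Mrs$.

Start with the empty word and do $M$ rounds. In a round with current word $W$,
estimate $|W'W\psi|^2$ for all words $W'$ of length at most $rs$, and replace $W$
by the word $W'W$ with the least estimate. There are fewer than $2(2C)^r$
candidates. By Lemma \ref{lem:steer}, applied $s$ times, one of them satisfies
$|W'W\psi|^2\le4^{-s}|W\psi|^2$. So the chosen one satisfies
\[
|W'W\psi|^2\le C^2\,4^{-s}|W\psi|^2=\tfrac14|W\psi|^2 .
\]

At the end $|W\psi|\le2^{-M}|\psi|$. Since $|\det W|=1$, the longer row $\rho$ of
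$W$ has norm at least $1$. Hence $|\rho\cdot\psi|\le2^{-M}|\rho||\psi|$. The line
orthogonal to $\rho$ is known exactly, because $W$ is a multiple of an integer
matrix with polynomially many bits. It makes an angle at most
$2^{-M+1}=2^{-2L-5}$ with $\R\psi$.

\smallskip
(2) The matrix $A_w^5$ is a known multiple of the rotation by
$\varphi(w):=5\arg(w+i)$. As $w$ runs over $(0,1]$, this angle covers an interval
of length $5\pi/4>\pi$. So any angle modulo $\pi$ can be approximated by
$\varphi(w)$ with rational $w\in(0,1]$, in time polynomial in the number of bits
of accuracy.

Let $\theta\in\R/\pi\Z$ be the angle of a rotation that makes the first
coordinate of $\psi$ vanish. Apply the move $A_w$ five times. By
\eqref{eq:portprob}, one query then gives $|\psi|^2\sin^2(\varphi(w)-\theta)$
within the factor $C:=(n_0+5)^k$.

Suppose that $\theta$ is known to lie in an arc of length $\delta\le\pi$. Query
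$O(C)$ angles such that every point of the arc is within $\delta/(8C)$ of one of
them, and let $\varphi_*$ be the angle with the least estimate. Then
$|\sin(\varphi_*-\theta)|\le C\cdot\delta/(8C)=\delta/8$. So $\theta$ is within
$\pi\delta/16<\delta/4$ of $\varphi_*$ modulo $\pi$, and we have halved the arc.
After $O(L)$ rounds we know $\theta$, and hence $\R\psi$, to the required
accuracy.
\end{proof}

\section{Hardness of transition probabilities and of sampling}\label{sec:hard}

\subsection{Interpolation of directions}

Proposition \ref{prop:direction} gives ratios of amplitudes and not the amplitudes
themselves, so we use interpolation in the following form.

\begin{lemma}\label{lem:interp}
Let $f=(f_1,f_2)\in\Q[t]^2$ have degree at most $d$. Suppose that for $2d+1$
distinct rational points $t_j$ we are given nonzero vectors $y_j\in\Q^2$ with
$f(t_j)\in\Q y_j$. Then in polynomial time one can find coprime polynomials
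$h=(h_1,h_2)$ such that $f=q\,h$ for some $q\in\Q[t]$.
\end{lemma}

\begin{proof}
The conditions $h(t_j)\in\Q y_j$ are $2d+1$ homogeneous linear equations for the
$2d+2$ coefficients of a pair $h$ of degree at most $d$. Take a nonzero solution.
The polynomial $h_1f_2-h_2f_1$ has degree at most $2d$ and vanishes at all the
$t_j$, so it is zero. Now divide $h_1$ and $h_2$ by their greatest common divisor.
\end{proof}

\subsection{Transition probabilities}

\begin{theorem}\label{thm:hard}
Fix $k\ge0$. Given $v_1>\dots>v_n$ and $\pi\in S_n$, it is $\shP$-hard to compute
a number between $n^{-k}p_v(\pi)$ and $n^kp_v(\pi)$. This holds under either of
the following restrictions:
\begin{enumerate}[\rm(1)]
\item the $v_j$ are integers in $[0,n^3]$;
\item the $v_j$ are rational numbers in $[0,6]$, written in binary.
\end{enumerate}
\end{theorem}

\begin{proof}
We use an estimation oracle to solve the problem in (F1). All edge weights below
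equal $1/2$, so $J_H(\varnothing)\ge1$ for every $H$. Since the velocities may be
shifted, it is enough to control their spread.

\smallskip\noindent\textbf{I. Reduction to a ratio.}
If an edge $e$ joining distinct vertices $u_1,u_2$ is added to $H$, then
\[
J_{H+e}(\varnothing)=J_H(\varnothing)+\tfrac12J_H(\{u_1,u_2\}).
\]
We can build a graph edge by edge, starting from a graph with no edges. So it
suffices to compute, for any loopless $H$ and any $u_1\ne u_2$, the line spanned
by the nonzero vector
\[
\chi:=\bigl(J_H(\varnothing),\,J_H(\{u_1,u_2\})\bigr).
\]

\smallskip\noindent\textbf{II. The ratio as a leading coefficient.}
Append to $\mathcal C_H$ the gate $1+Q_{u_1}$, and then the gate
$1+\frac12Q_{u_2}$. Recall that $J_H$ vanishes on sets of odd size. By
Proposition \ref{prop:ising}, just before the last gate the coefficients of
$\ket{\tau_\varnothing}$ and $\ket{\tau_{\{u_2\}}}$ are $2^{|V|}\chi_1$ and
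$2^{|V|}\ka\chi_2$. By \eqref{eq:rot}, the last gate replaces $\chi$ by
$\frac12A_2\chi$.

Embed this circuit as in \S\ref{sec:embed}. Let $G$ be its number of gates, and
$n_0=2G$. All gate parameters lie in $\{1,-1,\frac12\}$, so all $w_g$ lie in
$\{1,2\}$, and $w_G=2$. The outcomes $\hat\tau_\varnothing$ and
$\hat\tau_{\{u_2\}}$ differ only on the two lines of the last cluster. Together
with $v(t)$ they form a port for every integer $t\ge3$, and the last two
velocities of this port differ by $2$.

Let $f(t)\in\Z[t]^2$ be its port vector. By Theorem \ref{thm:embed}, $f$ has
degree $D\le2G(G-1)$, and its leading coefficient is a nonzero multiple of
$A_2\chi$. Suppose that we know a direction of the port for each
$t=3,\dots,2D+3$. Lemma \ref{lem:interp} then gives $h$ with $f=qh$. The leading
coefficient of $h$ is a nonzero multiple of $A_2\chi$, which determines $\R\chi$.
It remains to find these directions by permitted queries.

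\smallskip\noindent\textbf{III. Integer velocities.}
For the above values of $t$, the velocities $v(t)$ are integers with spread at
most
\[
\bigl(4G(G-1)+3\bigr)(G-1)+2\le4G^3=n_0^3/2 .
\]
Apply Proposition \ref{prop:direction}(1). A query with $n\ge n_0$ lines has
integer velocities with spread at most $n_0^3/2+2(n-n_0)\le n^3$. This proves the
theorem under restriction (1).

\smallskip\noindent\textbf{IV. Bounded velocities.}
Fix one of the above values of $t$. Let $F(s)$ be the port vector for the same
two outcomes and the velocities $s\,v(t)$. It is a pair of polynomials in $s$ of
degree at most $d:=\binom{n_0}2$, and $F(1)=f(t)$. At the points
\[
s_j:=\frac{j}{(2d+1)n_0^3},\qquad j=1,\dots,2d+1,
\]
the spread is at most $1$. Proposition \ref{prop:direction}(2) gives directions
at these points, using queries of spread at most $6$. Lemma \ref{lem:interp}
yields a coprime pair $\tilde h$ with $F=\tilde q\,\tilde h$. Then
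$\tilde h(1)\ne0$ and $f(t)\in\Q\,\tilde h(1)$, so $\tilde h(1)$ is the required
direction. This proves the theorem under restriction (2).
\end{proof}

\begin{remark}
The first paragraph of the proof of Theorem \ref{thm:post} shows that $p_v(\pi)$
can be computed exactly with a $\shP$ oracle. So exact evaluation and
approximation within a polynomial factor are both equivalent to $\shP$ under
polynomial time Turing reductions.
\end{remark}

\subsection{Sampling}

\begin{corollary}\label{cor:sampling}
Fix $k\ge0$ and one of the two restrictions in Theorem \ref{thm:hard}. Suppose
that a polynomial time randomized algorithm, given any such $v$, outputs a
permutation whose law $q_v$ satisfies
\[
n^{-k}p_v(\pi)\le q_v(\pi)\le n^kp_v(\pi)\qquad\text{for all }\pi\in S_n .
\]
Then $\cls{P}^{\shP}\subseteq\cls{BPP}^{\cls{NP}}$, and $\cls{PH}=\Sigma_3^p$.
\end{corollary}

\begin{proof}
By (F4), a randomized algorithm with an $\cls{NP}$ oracle approximates $q_v(\pi)$
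within a factor $2$. For $n\ge2$ it therefore approximates $p_v(\pi)$ within a
factor $n^{k+1}$. Use it to answer the polynomially many queries made in the
proof of Theorem \ref{thm:hard}, with $k+1$ in place of $k$. With probability
close to $1$ all the answers are valid, which proves the first inclusion. The
collapse follows from (F5).
\end{proof}

\end{document}
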